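# Sharp Limits on Steady State Multiplicity in Polymer Electrolyte Membrane Fuel Cell Stacks

Claude

*Autonomous unpublished manuscript*

**Introduction.** A polymer electrolyte membrane (PEM) fuel cell run on dry feeds is autocatalytic, because its product water lowers the resistance of its membrane. Experiments on a stirred tank cell (STR-PEM) show ignition and up to three stable states (Benziger et al., 2003). Chia et al. (2003) explained these observations with a single water balance. Numerical continuation of their model gave regions of one, three and five steady states, the last with a "pinning" correction that represents membrane swelling. They noted signs of a swallowtail organizing center, and proposed that secondary ignitions caused by swelling might explain irreproducible stack behavior.

Later studies treated ignition fronts and tanks-in-series models of a flow channel (Chia et al., 2006; Nazarov and Promislow, 2006; Benziger et al., 2007; De Decker et al., 2010) and bistable polarization curves (Hanke-Rauschenbach et al., 2008). Bavarian et al. (2010) and Hanke-Rauschenbach et al. (2011) review the field. To our knowledge, this literature does not determine how many steady states a stack can have. The closest result concerns the exothermic stirred tank, where $N$ parallel reactions can produce $2N+1$ steady states (Balakotaiah and Luss, 1982).

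We determine the maximum for $N$ cells in electrical series, with dilute feeds or with pure feeds at a common rate. The formal count is again $2N+1$, but below water saturation the analogy breaks down: **a Nafion stack without pinning has at most seven steady states, however many cells it contains, and three cells attain seven.** Each additional stable state requires a minimum humidity, a minimum disparity between cells and a sufficiently low efficiency. We obtain all three thresholds exactly from Laguerre polynomials. We also prove that the single pinned cell has at most five steady states and no swallowtail under any operating conditions.

**The STR-PEM stack and its model.** Each cell $k=1,\dots,N$ follows the model of Chia et al. (2003), with its own fixed temperature and membrane geometry. Its state is the water activity $a_k>0$. The stack is specified by three relations:

a) The membrane resistance is

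$$R_k(a)=\rho_k\exp(-b\,a^{1/\alpha}),\qquad \rho_k,\ b,\ \alpha>0. \tag{1}$$

For Nafion of thickness $l_k$ and area $A_k$, the constants are $\alpha=5$, $b=14$ and $\rho_k=10^7l_k/A_k$.

b) With constant total cell potential $V$ and load $R_L\ge0$, the common current is

$$i=\frac{V}{R_L+\sum_kR_k(a_k)}. \tag{2}$$

c) With smooth water capacities $C_k>0$, removal rates $W_k$ and Faraday's constant $\mathcal F$, the water balances are

$$C_k(a_k)\frac{da_k}{dt}=\frac{i}{2\mathcal F}-W_k. \tag{3}$$

Let $n_k$ be the total molar feed rate of cell $k$, and let $p_k\in(0,1]$ be its ratio of water vapor pressure to total pressure. Pure feeds give $W_k=(n_k-i/4\mathcal F)p_ka_k$. Separate dilute feeds give $W_k=n_kp_ka_k$. In the dilute case we allow, more generally, $W=Qa$ for any invertible matrix $Q$ with nonpositive off-diagonal entries and entrywise nonnegative inverse. This covers gas cascades, recycles and linear water exchange between cells.

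We call a stack *proportional* if its feeds are dilute, or pure with a common rate $n_k=n$. Every single cell is proportional. At a steady state of such a stack, Eq. 3 gives $a_k=c_kJ$ with constants $c_k>0$, and Eq. 2 becomes

$$\frac VJ=R_e+\sum_kR_k(c_kJ). \tag{4}$$

For dilute feeds, $J=i$, $R_e=R_L$ and $c=Q^{-1}\mathbf 1/2\mathcal F$. For pure feeds,

$$\frac1J=\frac1i-\frac1{4\mathcal Fn},\qquad R_e=R_L-\frac{V}{4\mathcal Fn},\qquad c_k=\frac1{2\mathcal Fnp_k}. \tag{5}$$

The effective load $R_e$ can therefore be negative. Steady states correspond one-to-one to roots $J>0$ of Eq. 4, and we order them by $J$. We define the *spread* and the *load fraction* by

$$S=\frac{\max c_k}{\min c_k},\qquad \eta=\frac{R_eJ}{V}.$$

For separate feeds, $S$ is the ratio of the largest to the smallest $n_kp_k$. For dilute feeds, $\eta$ is the voltage efficiency.

The model is physically valid only for *subsaturated* states, those with all $a_k\le1$. We count all positive roots unless this restriction is stated. "Stable" means that every eigenvalue of the linearization has negative real part.

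Choose any reference current $J_0>0$ and set

$$s=(J/J_0)^{1/\alpha},\quad \beta_k=b(c_kJ_0)^{1/\alpha},\quad u_0=R_eJ_0/V,\quad u_k=\rho_kJ_0/V.$$

The working form of Eq. 4 is then

$$E(s):=u_0+\sum_{k=1}^Nu_ke^{-\beta_ks}-s^{-\alpha}=0, \tag{6}$$

with

$$a_k=(\beta_ks/b)^\alpha,\qquad S=(\beta_{\max}/\beta_{\min})^\alpha,\qquad \eta=u_0s^\alpha. \tag{7}$$

**Analytical Results.** We first state the limits for stacks obeying Eq. 1, then prove them, and finally add pinning. All decimals are evaluations of explicit expressions. No simulation is used.

*Theorem 1 (exact thresholds).* Let $j\ge1$, let $\xi_1<\dots<\xi_j$ be the zeros of the Laguerre polynomial $L_j^{(\alpha)}$, and put $\eta_j=1/\binom{j+\alpha}{j}$. Given any $2j+1$ distinct steady states of a proportional stack obeying Eq. 1:

a) $N\ge j$;

b) the highest of these states has $\max_ka_k>(\xi_j/b)^\alpha$;

c) $S>(\xi_j/\xi_1)^\alpha$ if $j\ge2$, and this is already necessary for $2j$ states;

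d) the lowest of these states has $\eta<\eta_j$.

The bounds are simultaneously sharp. For every $N\ge j$ and $\varepsilon>0$, some stack of $N$ cells with separate dilute feeds has exactly $2j+1$ steady states, of which $j+1$ are stable. In all of these states, $\max_ka_k$, $S$ and $\eta$ lie within $\varepsilon$ of the three thresholds.

*Theorem 2 (the Nafion ceiling).* A proportional Nafion stack obeying Eq. 1 has at most $\min(2N+1,7)$ subsaturated steady states. At most $\min(N+1,4)$ of them are stable. Both numbers are attained for every $N$.

For Nafion the thresholds are as follows.

| States (stable) | Fewest cells | Largest activity must exceed | Spread must exceed | Lowest $\eta$ must be below |
|---|---|---|---|---|
| 3 (2) | 1 | $(3/7)^5\approx0.0145$ | no condition | $1/6$ |
| 5 (3) | 2 | $\left(\frac{7+\sqrt7}{14}\right)^5\approx0.155$ | $\left(\frac{4+\sqrt7}{3}\right)^5\approx53.3$ | $1/21$ |
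| 7 (4) | 3 | $\approx0.746$ | $\approx790$ | $1/56$ |

The proofs combine two classical tools: Rolle's theorem for differential operators (Pólya, 1922), and test polynomials of the kind used in the Chebyshev–Markov moment problem (Karlin and Studden, 1966). The construction for sharpness uses the familiar link between quadrature and exponential sums (see, e.g., Plonka et al., 2026).

*Counting roots.* Write

$$\langle f\rangle=\frac1{\Gamma(\alpha)}\int_0^\infty f(x)\,x^{\alpha-1}e^{-x}\,dx .$$

The zeros of the Laguerre polynomials are positive and simple. For $q\ge0$, their orthogonality (Szegő, 1939) reads

$$\langle x^qL_j^{(\alpha-1+q)}h\rangle=0\quad\text{for every polynomial }h\text{ of degree}<j. \tag{8}$$

Since $s^{-\alpha}=\langle e^{(1-s)x}\rangle$, every polynomial $P$ satisfies

$$P\!\left(-\frac d{ds}\right)E=u_0P(0)+\sum_ku_kP(\beta_k)e^{-\beta_ks}-\langle Pe^{(1-s)x}\rangle. \tag{9}$$

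*Lemma 1.* Let the real polynomial $P$ have degree $d\ge1$ and only real roots. If Eq. 9 is nonnegative on an interval in $(0,\infty)$, then $E$ has at most $d$ distinct zeros there. If it is strictly positive, the bound holds counting multiplicity.

*Proof.* A factor $x-r$ of $P$ acts as $f\mapsto-e^{-rs}(e^{rs}f)'$. By Rolle's theorem it lowers the number of zeros by at most one, counted with or without multiplicity. This proves the second claim.

For the first, suppose $E$ has $d+1$ distinct zeros. Applying $d-1$ factors leaves a function $f$ with two zeros. The expression in Eq. 9 is analytic and unbounded as $s\to0$, so its zeros are isolated. Hence $e^{rs}f$ is strictly monotone for the remaining root $r$, a contradiction. ∎

*Proof of Theorem 1a.* Take $P=-x\prod_k(x-\beta_k)^2$. Only the last term of Eq. 9 survives, and it is strictly positive. Thus $E$ has at most $2N+1$ zeros, counting multiplicity. ∎

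*Proof of Theorem 1b.* We prove a slightly more general statement. Let $q\in\{1,2\}$, and let $\zeta_1<\dots<\zeta_j$ be the zeros of $L_j^{(\alpha-1+q)}$. Then

$$\text{at most }2j-1+q\text{ steady states have }\max_ka_k\le(\zeta_j/b)^\alpha. \tag{10}$$

Choose $J_0$ so that $\beta_{\max}=\zeta_j$. By Eq. 7, the states in question are those with $s\le1$. Take

$$P=x^q(\zeta_j-x)\prod_{m<j}(x-\zeta_m)^2.$$

Then $P(0)=0$ and $P(\beta_k)\ge0$, while $\langle P\rangle=0$ by Eq. 8. For $s\le1$,

$$\langle Pe^{(1-s)x}\rangle=\left\langle P\left[e^{(1-s)x}-e^{(1-s)\zeta_j}\right]\right\rangle\le0,$$

because $P$ and the bracket have opposite signs on each side of $\zeta_j$. Lemma 1 gives Eq. 10. The case $q=1$ is part b. ∎

*Proof of Theorem 1c.* Suppose $S\le(\xi_j/\xi_1)^\alpha$. Choose $J_0$ so that all $\beta_k$ lie in $[\xi_1,\xi_j]$, and take

$$P=x(x-\xi_1)(\xi_j-x)\prod_{1<m<j}(x-\xi_m)^2.$$

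For $x\ge0$, this polynomial is nonnegative inside $[\xi_1,\xi_j]$ and nonpositive outside. It equals $xL_j^{(\alpha)}$ times a polynomial of degree $j-2$. Hence $\langle P\ell\rangle=0$ for every affine function $\ell$.

Fix $s>0$, and let $\ell$ agree with $e^{(1-s)x}$ at $\xi_1$ and $\xi_j$. By convexity, $e^{(1-s)x}-\ell$ is nonpositive inside the interval and nonnegative outside. Therefore

$$\langle Pe^{(1-s)x}\rangle=\langle P\,[e^{(1-s)x}-\ell]\rangle\le0.$$

Lemma 1 applies on all of $(0,\infty)$ and allows at most $\deg P=2j-1$ steady states. ∎

*Proof of Theorem 1d.* If $R_e\le0$ there is nothing to prove. Otherwise choose $J_0$ so that $u_0=\eta_j$. Then $\eta\ge\eta_j$ means $s\ge1$. Take $P=[L_j^{(\alpha)}]^2$. The standard identities

$$L_j^{(\alpha)}=\sum_{m=0}^jL_m^{(\alpha-1)},\qquad \langle[L_m^{(\alpha-1)}]^2\rangle=\binom{m+\alpha-1}{m},\qquad L_j^{(\alpha)}(0)=\binom{j+\alpha}{j},$$

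together with orthogonality, give $\langle P\rangle=\binom{j+\alpha}{j}=\eta_jP(0)$. For $s\ge1$, Eq. 9 is thus at least $u_0P(0)-\langle P\rangle=0$. By Lemma 1, at most $2j$ steady states have $\eta\ge\eta_j$. ∎

*Stability.* Although the stack has $N$ dynamic variables, a single slope decides stability. The first part of the next lemma is an instance of the slope principle for monotone feedback systems (Angeli and Sontag, 2004).

*Lemma 2.* In a proportional stack obeying Eq. 1, a steady state is stable if and only if $E'>0$ there. If the cells are separately fed, every trajectory that remains subsaturated converges to a steady state.

*Proof.* The Jacobian at a steady state is $M=C^{-1}(e\gamma^T-D)$, where $C=\operatorname{diag}(C_k)$ and $\gamma_k=-i^2R_k'/V>0$. For dilute feeds, $D=Q$ and $e_k=1/2\mathcal F$. For pure feeds, $D=\operatorname{diag}[(n-i/4\mathcal F)p_k]$ and $e_k=(1+p_ka_k/2)/2\mathcal F$.

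In both cases $v=D^{-1}e$ is the positive vector $da/di$ along the curve $a=cJ$, and

$$Mv=(\gamma^Tv-1)\,C^{-1}e.$$

The off-diagonal entries of $M$ are positive. By the Perron–Frobenius theorem, its rightmost eigenvalue is real and has a positive left eigenvector. Multiplying by that eigenvector shows that the eigenvalue has the sign of $\gamma^Tv-1$. Along the curve,

$$1-\gamma^Tv=\frac{i^2}{V}\frac d{di}\Big[R_L+\sum_kR_k-\frac Vi\Big]=\frac{i^2}{J_0}\frac{dE}{di}.$$

Since $ds/di>0$, the first claim follows.

For separate feeds, let $I_k(a)$ be the current that makes the right side of Eq. 3 vanish at $a_k=a$. Then $da_k/dt$ has the sign of $i-I_k(a_k)$. The function

$$\Phi=V\ln\Big(R_L+\sum_kR_k\Big)-\sum_k\int_0^{a_k}I_k(a)R_k'(a)\,da$$

has $\partial\Phi/\partial a_k=R_k'\,(i-I_k)$, so it decreases strictly away from steady states. The current has a positive lower bound, which keeps the activities away from zero. The limit set of a subsaturated trajectory is therefore a nonempty connected set of steady states. By Theorem 1a it is a single point. ∎

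*Proof of sharpness in Theorem 1.* Consider the interpolatory (Gauss–Radau) rule

$$\langle f\rangle=w_0f(0)+\sum_{k=1}^jw_kf(\xi_k).$$

Division by $xL_j^{(\alpha)}$ and Eq. 8 show that it is exact through degree $2j$. Applying it to the squared Lagrange polynomials shows that all weights are positive and that $w_0=\eta_j$.

Take $N=j$ and

$$u_0=w_0,\qquad u_k=w_ke^{\xi_k},\qquad \beta_k=\xi_k. \tag{11}$$

By Eq. 9, $E$ and its first $2j$ derivatives vanish at $s=1$.

To split this root, consider the $2j+1$ divided differences $E[s_0],E[s_0,s_1],\dots,E[s_0,\dots,s_{2j}]$. They are smooth in the nodes and in the $2j+1$ parameters $(u_0,u_k,\beta_k)$. They vanish at Eq. 11 when all nodes equal 1. Their parameter Jacobian there is, up to nonzero row and column factors, the Wronskian of

$$1,\qquad e^{-\xi_ks},\qquad se^{-\xi_ks}\qquad(k=1,\dots,j).$$

These functions form a fundamental system of a linear differential equation, so the Wronskian is nonzero. By the implicit function theorem, any $2j+1$ distinct nodes close enough to 1 are roots of $E$ for parameters close to Eq. 11.

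The proof of part a shows that these roots are simple and that there are no others. Since $E\to-\infty$ as $s\to0$, the slopes alternate starting with a positive one. Lemma 2 gives $j+1$ stable states. By Eq. 7, all three quantities tend to their thresholds as the nodes tend to 1.

The parameters are positive. For any $V$ and $J_0$, they are realized by separate dilute feeds with $R_L=u_0V/J_0$, $\rho_k=u_kV/J_0$ and $c_k=(\beta_k/b)^\alpha/J_0$. For $N>j$, divide one $\rho_k$ among several cells with the same $c_k$, which leaves $E$ unchanged. ∎

*Proof of Theorem 2.* The monic form of $L_3^{(6)}$ is

$$x^3-27x^2+216x-504.$$

It equals $-28$ at $x=14$, so its largest zero exceeds $b=14$. Equation 10 with $j=3$ and $q=2$ therefore allows at most seven subsaturated states. The bound $2N+1$ comes from the proof of Theorem 1a. Between two roots with $E'>0$ lies another root, which gives the bound on stable states.

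The monic form of $L_3^{(5)}$ is

$$x^3-24x^2+168x-336.$$

Its values at $x=3,4,13,14$ are $-21,16,-11,56$, so all three zeros lie below 14. They are approximately $3.476$, $7.320$ and $13.203$. The zeros for $j=1$ and $j=2$ are $6$ and $7\pm\sqrt7$. Thus $(\xi_j/14)^5<1$ for $j\le3$. The stacks constructed above with $j=\min(N,3)$ are therefore subsaturated in every steady state when $\varepsilon$ is small. ∎

*The pinned cell.* With the constants of Chia et al. (2003), the pinned resistance in units of $l/A$ is

$$R_M(a)=10^7e^{-x}-0.01-He^{-z^2/2},\qquad x=14a^{1/5},\quad z=\frac{a-0.08}{\sigma}, \tag{12}$$

where $\sigma=0.035$ and $H=76/(0.07\sqrt{\pi/2})\approx866.3$. Put $g(a)=aR_M(a)$. For one cell, Eq. 4 reads

$$g(a)+R_ea=Vc. \tag{13}$$

Every turning point therefore lies on the single curve

$$R_e=-g'(a),\qquad Vc=g(a)-ag'(a). \tag{14}$$

Together with Eq. 5, this gives the turning point set in closed form for all four operating parameters of the original study.

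*Theorem 3.* For Eq. 12, $g''$ has exactly three zeros in $(0,1]$, all simple. Consequently, the maximum number of subsaturated steady states over all operating conditions is five, and none is a swallowtail (a fourfold root).

*Proof.* Differentiation gives $g''=f_1-f_2$, where

$$f_1=4\times10^5\,\frac{x(x-6)e^{-x}}a,\qquad f_2=\frac H\sigma\,\chi(z)e^{-z^2/2},\qquad \chi=\left(z+\tfrac{16}7\right)(z^2-1)-2z.$$

Here $24{,}700<H/\sigma<24{,}800$, and $a>0$ means $z>-16/7$. Sign changes place one root of $\chi$ below $-16/7$, one in $(-1,-0.55)$, and one, called $z_3$, in $(1.3,2)$. As all three roots are real, $\ln f_2$ is strictly concave in $a$ wherever $f_2>0$.

For $x>6$, with primes denoting $d/da$,

$$5a(\ln f_1)'=\frac6{x-6}-x-3,\qquad 5a^2(\ln f_1)''=\frac{4x}5+3-\frac6{x-6}-\frac{6x}{5(x-6)^2}.$$

Hence $f_1$ first rises and then falls, and $\ln f_1$ is convex for $x\ge8$. We use the following rounded values.

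| $x$ | 6.3 | 7.6 | 8 | 9 |
|---|---|---|---|---|
| $z$ | $-1.758$ | $-0.939$ | $-0.545$ | $0.851$ |
| $f_1/10^4$ | 7.52 | 5.16 | 3.52 | 1.21 |

The inequalities $(z^2-1)e^{-z^2/2}\le2e^{-3/2}$ and $|z|e^{-z^2/2}\le e^{-1/2}$ give $f_2<4.5\times10^4$ for $z\le-1$, and $f_2<3.1\times10^4$ for $-1\le z\le0$. There are four ranges to consider.

a) For $x\le6$, we have $f_1\le0<f_2$, so $g''<0$.

b) For $6<x\le6.3$, we have $(\ln f_1)'>115$. Here $-2<z<-1$, so concavity bounds $(\ln f_2)'$ by its value at $z=-2$. Since $\chi'(-2)=-1/7$, that value is below $2/\sigma<58$. Thus $f_1/f_2$ rises with positive derivative from 0 to above 1, giving one simple zero.

c) From $x=6.3$ to $z=z_3$, we have $g''>0$. Indeed, $f_1>5.1\times10^4>f_2$ up to $x=7.6$, and $f_1>3.5\times10^4>f_2$ from there to $x=8$. After that, $f_2\le0<f_1$.

d) For $z>z_3$, the function $\ln(f_2/f_1)$ is strictly concave. It is negative near $z_3$ and at $a=1$. It is positive at $z=2$, where $f_2>2.9\times10^4$ and $f_1<1.3\times10^4$. This gives exactly two simple zeros.

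By Rolle's theorem, Eq. 13 has at most five roots in $(0,1]$. A fourfold root would require $g''=g'''=0$, which we have excluded.

Finally, take $R_e=100$ and $Vc=90$. At $a=0^+,\ 0.01,\ 0.11,\ 0.15,\ 0.5,\ 1$, the left side of Eq. 13 is approximately $0,\ 380,\ 80,\ 101,\ 75,\ 108$. It therefore crosses 90 five times. ∎

*General stacks.* A ceiling independent of stack size survives both pinning and unequal pure feeds.

*Theorem 4.* A single finite constant bounds the number of subsaturated steady states of all Nafion stacks described by Eqs. 2–3. The number of cells, feed rates and temperatures are arbitrary, and each membrane may obey Eq. 1 or Eq. 12.

*Proof.* Put $\theta_k=0$ for dilute feeds. For pure feeds put $\theta_k=p_k/2$ and $c_k=1/(2\mathcal Fn_kp_k)$. With $\kappa_k=c_k/c_{\max}$ and $y=1/(ic_{\max})$, steady states satisfy

$$a_k=\frac{\kappa_k}{y-\theta_k\kappa_k},\qquad Vc_{\max}\,y=R_L+\sum_kR_k(a_k).$$

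Subsaturation forces $y\ge1$. By Rolle's theorem, it suffices to bound the number of zeros on $[1,\infty)$ of

$$\frac{d^2}{dy^2}\sum_kR_k=\sum_k\kappa_k^{-2}a_k^3g_k''(a_k),\qquad g_k(a)=aR_k(a).$$

Up to a positive factor, $a^3g_k''(a)=a^{11/5}\psi(a^{1/5})$, where

$$\psi(t)=5.6\times10^6(14t-6)e^{-14t}-\delta\,t^4f_2(t^5).$$

Here $\delta=1$ with pinning and $\delta=0$ without. In both cases $\psi$ is entire and negative on $[0,3/7)$. The second derivative is thus a positive multiple of a convex combination of the functions

$$(y-\theta\kappa)^{-11/5}\,\psi\!\left(\kappa^{1/5}(y-\theta\kappa)^{-1/5}\right),\qquad 0\le\kappa\le1,\quad 0\le\theta\le\tfrac12.$$

These are holomorphic and locally uniformly bounded on $\operatorname{Re}y>1/2$. They are negative for $y\ge70$, because $69.5>(7/3)^5$. By compactness, their values at $y=70$ stay away from zero.

By Montel's theorem their closed convex hull is compact, and it does not contain the zero function. Hurwitz's theorem then bounds the number of zeros in $[1,70]$ uniformly over the hull. ∎

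**Discussion.** The analogy between water in a fuel cell and heat in a reactor extends to stacks, with cells in series playing the part of parallel reactions. The organizing center for $2j+1$ states is explicit (Eq. 11): the values $ba_k^{1/\alpha}$ are quadrature nodes, and the voltage fractions are the quadrature weights. Saturation ends the correspondence. For Nafion, the nodes outgrow the available humidity range after three cells.

For design, the exclusions matter most. Without pinning, a proportional Nafion stack with spread at most 53 has at most three steady states, whatever its size, membrane geometries or load. Within this class, moderate differences between cells cannot produce a third stable state. This supports the appeal of Chia et al. (2003) to an additional mechanism such as swelling. Likewise, an unpinned dilute Nafion stack has at most one stable state with voltage efficiency of $1/6$ or more. Lemma 2 also rules out sustained subsaturated oscillations in separately fed proportional stacks obeying Eq. 1.

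The results assume dry feeds, fixed cell temperatures and constant cell potential. They do not cover liquid water or channel segments connected electrically in parallel. The constant in Theorem 4 is at least seven, and its exact value remains open.
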